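# Poissonian statistics at no cost in discrepancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porath, and Tan, Zhang and Zhou, constructed low-discrepancy sequences in $[0,1)$ with Poissonian pair correlation. We show that every low-discrepancy sequence in $[0,1)$ can be modified deterministically so that its correlations of all orders become Poissonian, while $ND_N^*$ increases by only $O(\log\log N)$. The optimal discrepancy constant is therefore the same with or without Poissonian correlations. We also show that a low-discrepancy sequence can be Poissonian in all windows of $o(\log^2N)$ mean spacings, and that this range is sharp. Finally, we construct explicit low-discrepancy sequences with Poissonian correlations of all orders in every dimension.

## 1. Introduction

For a sequence $x$ in $[0,1)^d$ put
$$E_N(x)=ND_N^*(x)=\sup_B\big|\#\{i\le N:x_i\in B\}-N|B|\big|,$$
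where $B$ runs over the boxes $\prod_e[0,t_e)$. The sequence has *low discrepancy* if $E_N=O(\log^dN)$. For $d=1$ this order is optimal [S].

A sequence $y$ has *Poissonian correlations of all orders* if, for all $r\ge2$ and $F\in C_c((\mathbb R^d)^{r-1})$,
$$\frac1N\sum_{\substack{i_1,\dots,i_r\le N\\ \text{distinct}}}F\big(N^{1/d}(y_{i_2}-y_{i_1}),\dots,N^{1/d}(y_{i_r}-y_{i_1})\big)\longrightarrow\int F. \tag{1}$$
Differences are reduced modulo 1 to $[-\frac12,\frac12)^d$. The case $r=2$ gives Poissonian pair correlation (PPC). For $d=1$, the validity of (1) for all $r$ implies that the gaps are exponentially distributed [KR, Appendix A].

### Previous results

Porath [P] answered a question of Hauke-Treuer by proving that low-discrepancy sequences with PPC exist for $d=1$. Tan, Zhang and Zhou [TZZ, Theorem 1.1] gave another construction, derandomized it by conditional expectations, and obtained
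$$E_N\le \frac{5}{2\log 2}\log N=(3.606\ldots)\log N.$$
Without any correlation condition, Ostromoukhov [Os] constructed a sequence with $\limsup E_N/\log N=0.22222\ldots$.

The theorems of [P] and [TZZ] concern $r=2$, $d=1$ and bounded multiples of the mean spacing. Deterministic sequences satisfying (1) for all $r$ are known, such as $(\log i)^A \bmod 1$ with $A>1$ [LT], but these are far from having low discrepancy. In higher dimensions, the Kronecker, Halton and Niederreiter sequences fail to have PPC [HKLSU, HK]. I know of no earlier low-discrepancy example with $r\ge3$ or with $d\ge2$.

### New results

For a sequence $y$ in $[0,1)$, with $\|\cdot\|$ the distance to the nearest integer, put
$$R_N(s)=\frac1N\#\{i\ne i'\le N:\|y_i-y_{i'}\|\le s/N\},$$
$$W_N(s,u)=\#\{i\le N:y_i\in[u,u+s/N)\bmod 1\}.$$
Let $L_N\to\infty$. We call $y$ *Poissonian below scale $L_N$* if the following hold.

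* **(P1)** It has Poissonian correlations of all orders.
* **(P2)** $R_N(s_N)-2s_N\to0$ whenever $0<s_N=o(L_N)$.
* **(P3)** If $s_N\to\infty$, $s_N=o(L_N)$ and $u$ is uniform in $[0,1)$, then $(W_N(s_N,u)-s_N)/\sqrt{s_N}$ converges to the standard normal law, together with all moments.

The error in (P2) is additive, so (P2) is much stronger than $R_N(s_N)\sim2s_N$.

Call $(f_j)_{j\ge0}$ *regular* if $f_j\ge1$, $f_j$ is nondecreasing and $f_j/(j+1)$ is nonincreasing. Write $n=\lfloor\log_2N\rfloor$ and $A^x_J(N)=\#\{i\le N:x_i\in J\}$.

**Theorem 1.** *Let $(g_j)$ and $(h_j)$ be regular, with $h_j\to\infty$. Let $x$ be a sequence in $[0,1)$ such that*
$$\big|A^x_J(N)-N|J|\big|\le g_n\quad\text{for all $N\ge 1$ and all dyadic intervals }J. \tag{2}$$
*Then the sequence $y$ defined in Section 3 is Poissonian below scale $h_n^2$, and*
$$E_N(y)\le E_N(x)+O(h_n+\log g_n).$$

Every low-discrepancy sequence satisfies (2) with $g_j=C(j+1)$. The choices $h_j=\log_2(j+2)$ and $h_j=j+1$ give the following.

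**Corollary 2.** *Let $d=1$.*

*(a) For every low-discrepancy sequence $x$ there is a sequence $y$ with Poissonian correlations of all orders and*
$$E_N(y)\le E_N(x)+O(\log\log N).$$
*Hence the infimum of $\limsup E_N/\log N$ is the same over all sequences, over PPC sequences, and over sequences with Poissonian correlations of all orders. By [Os], some sequence in the last class has $E_N\le0.2223\log N$ for all large $N$.*

*(b) There is a low-discrepancy sequence that is Poissonian below scale $\log^2N$.*

The relation between scale and discrepancy is sharp.

**Proposition 3.** *If (P2) holds with $L_N\le N$, then $E_N(y)\gg\sqrt{L_N}$ for all large $N$. If the normal limit in (P3) holds for some $(s_N)$, then $s_N=o(E_N(y)^2)$.*

*Proof.* We have $|W_N(s,u)-s|\le2E_N$. The normal law has unbounded support, which gives the second claim. For $s\le N/2$, expanding the square gives the standard identity
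$$\int_0^1(W_N(s,u)-s)^2\,du=s+\int_0^s(R_N(t)-2t)\,dt.$$
Suppose $E_N^2=o(L_N)$ along a subsequence, and take $s=8E_N^2$ there. Since (P2) holds for every admissible $(s_N)$, it holds uniformly on $(0,s]$. The right side is then $(8+o(1))E_N^2$, while the left side is at most $4E_N^2$, a contradiction. ∎

Thus the scale in Corollary 2(b) is optimal. The van der Corput sequence, started at $0$, has $g_j=1$ and $E_{2^j}=1$. So for no choice of $(h_j)$ can the term $O(h_n)$ in Theorem 1 be replaced by $o(h_n)$. I do not know whether the term $\log g_n$ is needed.

**Theorem 4.** *For every $d\ge2$, the explicit sequence in $[0,1)^d$ defined in Section 6 has Poissonian correlations of all orders and satisfies $E_N=O(\log^dN)$.*

**Sources of ideas.** Perturbing a good sequence and repairing the perturbation later is Porath's idea. Routing points down the dyadic tree is also used in [TZZ]. We use Joffe's polynomial construction of variables with limited independence [J], and the digit permutations of Section 6 are related to Owen's scrambling [Ow]. Our sequences involve no random choices. The randomness in the proofs comes from the leading digits of the place where the sequence is observed.

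## 2. Two tools

A $b$-adic interval or cube is half-open, and has *level* $j$ if its side is $b^{-j}$.

**Lemma 5.** *Fix $b\ge2$. Consider multisets in $[0,1)^d$ of cardinalities $N\to\infty$, and integers $k$ with $b^{dk}\asymp N$. For an integer $T\ge1$, call the cubes of level $k-T$ tiles and those of level $k+T$ cells. Put $\lambda=Nb^{-d(k+T)}$.*

*Suppose the following holds for all fixed $T,r\ge1$ and all positions $c_1,\dots,c_r$ of cells within a tile, repetitions allowed. The number of $r$-tuples of distinct elements lying in $c_1,\dots,c_r$ respectively, averaged over all tiles, is $\lambda^r+o(1)$. Then (1) holds for all $r$ and $F$.*

*Proof.* Rescale the torus by $N^{1/d}$. Cells now have volume $\lambda$ and side $\asymp b^{-T}$. There are $N/V$ tiles, of volume $V$ and side $\asymp b^T$. Implied constants below do not depend on $T$.

By the hypothesis and uniform continuity, the tuples contained in a single tile contribute
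$$\frac1V\int_{C^r}F(u_2-u_1,\dots,u_r-u_1)\,du+O(\varepsilon_T)+o(1)$$
to (1), where $C$ is a tile and $\varepsilon_T\to0$ as $T\to\infty$. The first term is $\int F+O(b^{-T})$.

In any other contributing tuple, all points are within $O(1)$ of each other and of a tile boundary. Let $Z_\Gamma$ be the number of points in a cube $\Gamma$ of level $k$. Since $Z_{\Gamma_1}\cdots Z_{\Gamma_r}\le\sum_e Z_{\Gamma_e}^r$, there are $O(\sum_\Gamma Z_\Gamma^r)$ such tuples, where $\Gamma$ runs over the cubes within $O(1)$ of a tile boundary. These cubes occupy a proportion $O(b^{-T})$ of the positions in a tile.

For each position, summing the hypothesis over the cells in $\Gamma$ shows that the $e$-th factorial moment of $Z_\Gamma$ is $(Nb^{-dk})^e+o(1)$. So the mean of $Z_\Gamma^r$ is $O(1)$ for large $N$, and these tuples contribute $O(b^{-T})$. Let $N\to\infty$ and then $T\to\infty$. ∎

The second tool is a system of digit positions. For $j\ge0$ put $K_j=\lceil(j+1)^{1/4}\rceil$. Recursively, let $P_j$ consist of the $K_j^2$ smallest integers greater than $K_j$ that lie in no $P_i$ with $j-K_j\le i<j$. Then
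$$P_j\subset(K_j,3K_j^3],\qquad P_i\cap P_j=\emptyset\quad\text{if }0<j-i\le K_j. \tag{3}$$

## 3. The one-dimensional construction

A *walk* is a function $X:\mathbb Z_{\ge0}\to\mathbb Z$ with $X(0)=0$ and steps $\pm1$. By parity, the maximum and minimum of two walks are walks. Write $[t]_c=\max(-c,\min(t,c))$.

For a dyadic interval $J$ with left half $J^-$ and right half $J^+$, put $H^x_J(N)=A^x_{J^-}(N)-A^x_{J^+}(N)$. By (2), $x$ visits $J$ infinitely often. So there is a unique walk $X_J$ with
$$H_J^x(N)=X_J(A_J^x(N))\quad\text{for all }N.$$
We obtain $y$ by changing an initial part of each $X_J$.

**Quantile walks.** Let $S_\nu$ be simple random walk. For $0<u<1$ put
$$Q_\nu(u)=\min\{t:\mathbb P(S_\nu\le t)\ge u\}.$$
Since $|S_{\nu+1}-S_\nu|=1$ and $Q_\nu(u)\equiv\nu \pmod 2$, the map $\nu\mapsto Q_\nu(u)$ is a walk. If $u$ is not a dyadic rational, then $Q_\nu(1-u)=-Q_\nu(u)$.

Let $U$ be uniform on $\mathcal V_K=\{v/(2^K+1):1\le v\le2^K\}$. Then $Q_\nu(U)$ is symmetric. If $\phi=\mathbb P(S_\nu\le t)<1$, then
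$$\mathbb P(Q_\nu(U)\le t)=2^{-K}\lfloor(2^K+1)\phi\rfloor.$$
This is at most $2\phi$ and within $2^{-K}$ of $\phi$. Consequently
$$d_{\rm TV}(Q_\nu(U),S_\nu)\le\nu2^{-K},\qquad \mathbb E|Q_\nu(U)|^p\le2\,\mathbb E|S_\nu|^p\ll_p\nu^{p/2}. \tag{4}$$

**Labels.** For each $K$, fix a bijection between the binary words of length $K$ and $\mathbb F_{2^K}$ under which $11\ldots1$ corresponds to zero.

Let $J$ have level $j$, and put $K=K_j$. Read the digits in positions $P_j$ of the terminating binary expansion of $\min J$ as $K$ words $c_0,\dots,c_{K-1}$. Let $w$ be the $K$-digit word representing $2^j\min J \bmod 2^K$. The field element $\sum_lc_lw^l$ is a word, and so represents an integer $v\in[0,2^K)$. The *label* of $J$ is
$$U_J=\frac{v+1}{2^K+1}\in\mathcal V_K.$$

**The new walks.** The function
$$\beta_j(\nu)=\min\{\nu,\ h_j^{1/2}\nu^{1/4},\ (h_j^2-\nu)_+\}$$
is 1-Lipschitz. Hence $B_j(\nu)=\nu+2\lceil(\beta_j(\nu)-\nu)/2\rceil$ is a walk. It satisfies $B_j(1)=1$ and
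$$0\le\beta_j(\nu)\le B_j(\nu)\le2+h_j^{1/2}\nu^{1/4}\,\mathbf 1(\nu\le h_j^2)\le2+h_j. \tag{5}$$
Put $M_j=2\lceil g_jh_j^3\rceil$. These numbers are even and nondecreasing, and $B_j(M_j)=0$. For $J$ of level $j$ define
$$Y_J(\nu)=\begin{cases}[Q_\nu(U_J)]_{B_j(\nu)},&\nu\le M_j,\\[2pt] [X_J(\nu)]_{\nu-M_j},&\nu\ge M_j.\end{cases} \tag{6}$$
Both expressions vanish at $\nu=M_j$, so $Y_J$ is a walk.

**The sequence.** Send particles $1,2,3,\dots$ in turn down the dyadic tree, starting at $[0,1)$. The $\nu$-th visitor of $J$ moves to $J^-$ if $Y_J(\nu)-Y_J(\nu-1)=1$, and to $J^+$ otherwise. Let $y_i$ be the number whose binary digits record the path of particle $i$, with $0$ for left and $1$ for right.

No path ends in an infinite string of ones. Otherwise, consider the first particle that follows such a path. It is the first visitor of every sufficiently deep $J$ on the path. For such $J$, (3) shows that all the $c_l$ are the zero of the field. Thus $U_J>1/2$ and $Y_J(1)=1$, so the particle moves left, a contradiction.

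It follows that $y_i\in J$ exactly when particle $i$ visits $J$. Therefore
$$H_J^y(N)=Y_J(A_J^y(N)).$$

## 4. The discrepancy bound

Let $N$ be large, and write $g=g_n$, $h=h_n$, $M=M_n$. Regularity gives $M=O(n^4)$. It also gives $h_j\sim h$ and $M_j\sim M$ uniformly for $|j-n|\le\sqrt n$. Moreover $g=o(M)$, and (2) gives $|H_J^x(N)|\le2g$ for all $J$.

**Lemma 6.** *For large $N$:*

*(i) $|H_J^y(N)|\le2g+2h$ for every $J$ of level at most $n$;*

*(ii) $E_N(y)\le E_N(x)+O(h+\log g)$.*

*Proof.* Fix $t\in[0,1)$, and let $J_j$ be the interval of level $j$ containing $t$. For $z\in\{x,y\}$ abbreviate $A_j^z=A^z_{J_j}(N)$ and $H_j^z=H^z_{J_j}(N)$. Then $A^z_{j+1}=(A^z_j\pm H^z_j)/2$, with a sign that does not depend on $z$.

Let $p$ be the least $j$ with $A_j^x<M_j+2g$. Since $A_n^x<2+g$, we have $p\le n$. Since $A_j^x\ge2^{\sqrt n}-g$ for $j\le n-\sqrt n$, we have $p>n-\sqrt n$. In particular $4g\le M_p\le M$.

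Induction on $j$ gives
$$A_j^y=A_j^x\quad(j\le p),\qquad H_j^y=H_j^x\quad(j<p).$$
Indeed, for $j<p$ the second line of (6) applies, and its truncation has no effect because $|H_j^x|\le 2g\le A_j^x-M_j$.

If $A_p^y\le M_p$, put $q=p$. Otherwise put $q=p+1$. In that case $H_p^y=\theta H_p^x$ for some $\theta\in[0,1]$, and so $A_q^y\le(M_p+4g)/2\le M_p$. In both cases $A_j^y\le M_p\le M_j$ for all $j\ge q$. Hence
$$|H_j^y|\le B_j(A_j^y)\qquad(j\ge q). \tag{7}$$
For $j<q$ we have $|H_j^y|\le2g$. Together with (5), this proves (i).

For (ii), put $\Delta^z(t)=\#\{i\le N:z_i<t\}-Nt$. Let $\Delta_j^z$ be the value at $t$ of the linear interpolation of $\Delta^z$ between the endpoints of $J_j$. With $\chi_J=\mathbf 1_{J^-}-\mathbf 1_{J^+}$, we have
$$\Delta_0^z=0,\qquad \Delta^z_{j+1}-\Delta^z_j=\frac{H_j^z}{|J_j|}\int_0^t\chi_{J_j},\qquad|\Delta^z(t)-\Delta_j^z|\le A_j^z. \tag{8}$$
Thus $\Delta_q^y$ is a convex combination of $\Delta_p^x$ and $\Delta_{p+1}^x$, and so $|\Delta_q^y|\le E_N(x)$.

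For $q\le j\le n+\sqrt n$, (5) and (7) give
$$|H_j^y|\le2+(2h)^{1/2}(A_j^y)^{1/4}\,\mathbf 1(A_j^y\le4h^2)\le4h.$$
So $A_{j+1}^y\le\frac34A_j^y$ as long as $A_j^y\ge8h$. Since $A_q^y\le M$, the first $l\ge q$ with $A_l^y<8h$ satisfies $l-q=O(\log M)=O(\log n)$, and in particular lies in this range. By (8),
$$|\Delta^y(t)|\le E_N(x)+\sum_{q\le j<l}|H_j^y|+8h\le E_N(x)+2(l-q)+2h\sum_{i\ge0}(3/4)^{i/4}+8h.$$
Finally, $\log M\ll h+\log g$. ∎

## 5. The Poissonian statistics

### 5.1. Removing the dependence on $x$

Choose $k$ with $M/4<N2^{-k}\le M/2$, so that $0\le n-k=O(\log n)$. By Lemma 6(i), every interval $I$ of level $k$ satisfies
$$|A_I^y(N)-N2^{-k}|\le2g+2h.$$
Let $\rho^-$ and $\rho^+$ be the smallest and largest of these counts. Then
$$N^\pm:=2^k\rho^\pm=N(1+O(h^{-2})),\qquad h^3\ll\rho^\pm\le M_k.$$

Lemma 6(i) also shows that $y$ visits each dyadic interval infinitely often. Let $\mu^\pm$ be the multiset consisting of the first $\rho^\pm$ terms of $y$ in each interval of level $k$. Then
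$$\mu^-\subset\{y_1,\dots,y_N\}\subset\mu^+.$$

It suffices to prove (P1)–(P3) for $\mu^\pm$, normalized by their own cardinalities $N^\pm$. For (P1), take $F\ge0$ and use $N^\pm/N\to1$. For (P2) and (P3), put $s^\pm=sN^\pm/N$, and let $R^\pm,W^\pm$ be the statistics of $\mu^\pm$. Then
$$\frac{N^-}{N}R^-(s^-)\le R_N(s)\le\frac{N^+}{N}R^+(s^+),\qquad W^-(s^-,u)\le W_N(s,u)\le W^+(s^+,u).$$
When $s=o(h^2)$, both $s^\pm$ and $s^\pm N^\pm/N$ equal $s+o(1)$. So the limits and the moment bounds transfer to $y$.

From now on $\mu$ is one of $\mu^\pm$ and $\rho$ is the corresponding $\rho^\pm$. We write $N=2^k\rho$ for the cardinality of $\mu$, keeping $n,h,k$ unchanged, so that $N\asymp2^n$. The symbols $A_J,H_J,R,W$ refer to $\mu$. The level of $J$ is denoted by $j$, and $a_j=N2^{-j}$.

For $j<k$ we have $H_J=0$. For $j\ge k$, the points of $\mu$ in $J$ are the first $A_J$ visitors of $J$, and $A_J\le\rho\le M_j$. Hence
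$$H_J=[G_J]_{B_j(A_J)},\qquad\text{where }G_J=Q_{A_J}(U_J). \tag{9}$$

### 5.2. Randomness from the leading digits

Let $m=\lfloor n/2\rfloor$, and let $\xi$ be uniform among the multiples of $2^{-m}$ in $[0,1)$. A *node* is a dyadic interval $J\subset[0,2^{-m})$ with $k\le j\le n+\log n$. Its *ancestors* are the nodes that strictly contain it. For a node $J$, let $\mathbf A_J,\mathbf H_J,\mathbf G_J,\mathbf U_J$ be the random variables $A_{\xi+J},H_{\xi+J},G_{\xi+J},U_{\xi+J}$.

**Lemma 7.** *Consider a family of nodes, with a bounded number on each level, all of which meet one interval of length $2^{-k}$. For large $N$, their labels $\mathbf U_J$ are independent and uniform on the respective sets $\mathcal V_{K_j}$.*

*Proof.* There are $O(\log n)$ consecutive levels, and $K_j\asymp n^{1/4}$. By (3), the sets $P_j$ are disjoint subsets of $[1,m]$. So the nodes of level $j$ share one uniformly random polynomial of degree less than $K_j$, and the polynomials of different levels are independent.

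Since $j-m\ge K_j$, the evaluation point $w$ of $\xi+J$ does not depend on $\xi$. For distinct members of the family on level $j$, the integers $2^j\min J$ differ by at most $2^{j-k}+1=n^{O(1)}<2^{K_j}$. Their evaluation points are therefore distinct. By Lagrange interpolation, the values of the polynomial at up to $K_j$ distinct points are independent and uniform. ∎

By (9), $\mathbf A_J$ is a function of the labels of the ancestors of $J$. Given these labels, $\mathbf U_J$ is uniform and $\mathbf H_J$ is symmetric. It follows that $\mathbb E\mathbf A_J=a_j$. Let $\Phi$ be the standard normal distribution function.

**Lemma 8.** *The following hold uniformly over nodes $J$.*

*(a) If $a_j\ge c>0$ and $p\ge2$, then $\|\mathbf H_J\|_p+\|\mathbf A_J-a_j\|_p\ll_{p,c}\sqrt{a_j}$.*

*(b) $\mathbb P(\mathbf H_J\ne\mathbf G_J)\ll\sqrt{a_j}/h$.*

*(c) If $J'\ne J$ is a node at distance less than $2^{-k}$ from $J$, then $\mathbb E\,\mathbf H_J\mathbf H_{J'}=0$.*

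*(d) If $a_j\to\infty$ and $a_j=o(h^2)$, then $\mathbf H_J/\sqrt{a_j}-\Phi^{-1}(\mathbf U_J)\to0$ in probability, and $\mathbb E\mathbf H_J^2\sim a_j$.*

*Proof.* (a) For $k\le i\le j$, let $J_i\supset J$ have level $i$, and put $\alpha_i=\|\mathbf A_{J_i}\|_p/a_i\ge1$. By (4) and (9), $\|\mathbf H_{J_i}\|_p\le C_p(\alpha_ia_i)^{1/2}$. Hence
$$\alpha_k=1,\qquad\alpha_{i+1}\le\alpha_i(1+C_pa_i^{-1/2}).$$
Since $\sum_{i\le j}a_i^{-1/2}\ll c^{-1/2}$, the $\alpha_i$ are bounded. This gives $\|\mathbf H_{J_i}\|_p\ll\sqrt{a_i}$. Now use $|\mathbf A_J-a_j|\le\sum_{k\le i<j}2^{i-j}|\mathbf H_{J_i}|$.

(b) Condition on $\mathbf A_J=\nu$. If $\nu\le h_j^2/2$, then $|\mathbf G_J|\le\nu\le h_j^2-\nu$. So $\mathbf H_J\ne\mathbf G_J$ requires $|\mathbf G_J|>h_j^{1/2}\nu^{1/4}$. By (4) and Chebyshev's inequality, this has probability at most $2\sqrt\nu/h_j$. For $\nu>h_j^2/2$ the same bound is trivial. Average over $\nu$ using Jensen's inequality.

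(c) We may assume that the level of $J$ is at least that of $J'$. Condition on the labels of $J'$ and of all ancestors of $J$ and $J'$. This fixes $\mathbf H_{J'}$ and $\mathbf A_J$. By Lemma 7, $\mathbf U_J$ is still uniform, so $\mathbf H_J$ is symmetric.

(d) By the central limit theorem, $Q_\nu(u)/\sqrt\nu\to\Phi^{-1}(u)$ uniformly on compact subsets of $(0,1)$. By (a), $\mathbf A_J/a_j\to1$ in probability. Together with (b), this gives the first claim. Thus $\mathbf H_J/\sqrt{a_j}$ is asymptotically standard normal, and (a) with $p=4$ gives the second claim. ∎

### 5.3. Proof of (P1)

We apply Lemma 5 with $b=2$ and with $n$ in the role of $k$. Fix $T$ and a node $I$ of level $n-T$. It suffices to verify the hypothesis for the random tile $\xi+I$, uniformly in $I$.

Let $I_0$ be the ancestor of $I$ whose level $l$ satisfies $h\le a_l<2h$. It exists for large $N$ because $a_k=\rho\gg h^3$. Starting from $\mathbf A_{I_0}$, reveal the labels one at a time along the path from $I_0$ to $I$, and then inside $I$ down to the cells. By Lemma 7, each new label is independent of the past.

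Compare each split with the one in which every point tosses a fair coin. By (4) and Lemma 8(b), the total variation errors sum to
$$O_T\Big(\sum_{j=l}^{n+T}\big(\sqrt{a_j}/h+\rho2^{-K_j}\big)\Big)=o(1).$$
Here we used $a_l<2h$, $\rho=O(n^4)$ and $K_j\asymp n^{1/4}$. Up to this error, the cell counts are those of $\mathbf A_{I_0}$ independent uniform points in $I_0$.

Such a point lands in a given cell with probability $\lambda/a_l\to0$, where $\lambda=a_{n+T}\asymp_T1$. Also $\mathbf A_{I_0}/a_l\to1$ in probability. By the Poisson limit theorem, the vector of the $4^T$ cell counts is within $o(1)$ in total variation of a vector of independent Poisson variables of mean $\lambda$.

All moments of the cell counts are bounded by Lemma 8(a). So their mixed factorial moments of total order $r$ equal $\lambda^r+o(1)$. This is the hypothesis of Lemma 5.

### 5.4. Proof of (P2)

For bounded $s$, (P2) follows from (P1) and the monotonicity of $R$. Passing to subsequences, we may assume that $s\to\infty$ and $s=o(h^2)$. Then $\delta:=s/N<2^{-k}$.

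Put $q=n+\lfloor\log n\rfloor$. Spread each point of $\mu$ uniformly over its interval of level $q$. The resulting density is
$$f=N+\sum_{J:\ k\le j<q}H_J\,\chi_J/|J|.$$
Define
$$\Psi(s)=\frac1N\iint_{\|u-v\|\le s/N}f(u)f(v)\,du\,dv.$$
Spreading changes distances by at most $2^{1-q}$. Counting the diagonal pairs as well, we get
$$\Psi(s-2a_q)\le R(s)+1\le\Psi(s+2a_q).$$
Since $a_q\to0$, it suffices to prove $\Psi(s)=2s+1+o(1)$ for all $s$ as above.

Set
$$\kappa(J,J')=\frac1{|J||J'|}\iint_{\|u-v\|\le\delta}\chi_J(u)\chi_{J'}(v)\,du\,dv.$$
This has absolute value at most 1 and is invariant under simultaneous translation. It vanishes if $J$ and $J'$ are more than $\delta$ apart on the circle. Since each $\chi_J$ has mean zero,
$$\Psi(s)=2s+\frac1N\sum_{J,J'}\kappa(J,J')H_JH_{J'}.$$

There are $O(2^m4^{q-k})$ nonzero terms in which $J$ and $J'$ lie in different intervals of level $m$. Each is at most $\rho^2$ in absolute value, so together they contribute $N^{-1/2+o(1)}$. The remaining terms contribute
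$$\frac{2^m}N\sum_{\substack{J,J'\text{ nodes}\\ \text{of level}<q}}\kappa(J,J')\,\mathbb E\,\mathbf H_J\mathbf H_{J'}=\sum_{k\le j<q}\kappa_j\theta_j,$$
by Lemma 8(c). Here $\kappa_j=\kappa(J,J)$, and $\theta_j$ is the average of $\mathbb E\mathbf H_J^2/a_j$ over the nodes of level $j$.

Let $\pi_j=1-(1-s/a_j)_+^2$. This is the probability that two independent uniform points of an interval of level $j$ are within $\delta$ of each other. The identity
$$\mathbf 1_J\otimes\mathbf 1_J+\chi_J\otimes\chi_J=2\,(\mathbf 1_{J^-}\otimes\mathbf 1_{J^-}+\mathbf 1_{J^+}\otimes\mathbf 1_{J^+})$$
gives $\kappa_j=\pi_{j+1}-\pi_j\ge0$. So $\sum_j\kappa_j=1-\pi_k\to1$, and $\kappa_j=0$ when $a_j\le s$.

Fix $T$. The levels with $a_j>2^Ts$ have total weight $\sum\kappa_j=O(2^{-T})$, and $\theta_j=O(1)$ there by Lemma 8(a). On the levels with $s<a_j\le2^Ts$, Lemma 8(d) gives $\theta_j\to1$. Letting $N\to\infty$ and then $T\to\infty$ shows that $\sum_j\kappa_j\theta_j\to1$, as required.

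### 5.5. Proof of (P3)

Let $s\to\infty$, $s=o(h^2)$ and $\delta=s/N$. Write $u=\xi+v$, with $v$ uniform in $[0,2^{-m})$ and independent of $\xi$. The event $v+\delta\ge2^{-m}$ has probability $N^{-1/2+o(1)}$, while always $W\le2\rho=O(n^4)$. So this event is negligible for the distribution and for every moment.

Fix any other $v$, and put $\gamma_J=|J|^{-1}\int_v^{v+\delta}\chi_J$. At most two of these coefficients are nonzero on each level, and $|\gamma_J|\le\min(1,s/a_j)$. Apply (8) to $\mu$ at both endpoints of the window. This gives
$$W(s,\xi+v)-s=\sum_{J:\ k\le j<n}\gamma_J\mathbf H_J+O(\mathbf A_{J'}+\mathbf A_{J''}),$$
where $J'$ and $J''$ are the nodes of level $n$ containing $v$ and $v+\delta$.

By Lemma 8(a), the error term is $O_p(1)$ in $L^p$, and level $j$ contributes $O_p(\sqrt{a_j}\min(1,s/a_j))$ in $L^p$. Hence all moments of $(W-s)/\sqrt s$ are bounded. Moreover, the levels with $a_j/s\notin[2^{-T},2^T]$ contribute $O(2^{-T/2})$ to this variable in $L^2$.

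For fixed $T$, only $O(T)$ nodes with $\gamma_J\ne0$ remain. By Lemmas 7 and 8(d), their variables $\mathbf H_J/\sqrt{a_j}$ are asymptotically independent and standard normal. Their coefficients $\gamma_J\sqrt{a_j/s}$ are bounded by 1. Parseval's identity for the Haar system gives
$$\sum_{\text{all dyadic }J}\gamma_J^2\,a_j/s=1-\delta,$$
and the omitted levels contribute $O(2^{-T})$ to this sum.

The characteristic function of $(W-s)/\sqrt s$ at $t$ is therefore $e^{-t^2/2}+O_t(2^{-T/2})+o(1)$, uniformly in $v$. Average over $v$, and let $N\to\infty$ and then $T\to\infty$. The moment bounds upgrade convergence in law to convergence of all moments.

This proves (P3). With Lemma 6(ii), it completes the proof of Theorem 1. ∎

## 6. Higher dimensions: proof of Theorem 4

In this section sequences are indexed from $0$. Fix a prime $b\ge d\ge2$. Implied constants may depend on $b$ and $d$.

### 6.1. The construction

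We start from Faure's sequence $x$ [F]. For $i=\sum_l i_lb^l$ in base $b$, let $f_i(z)=\sum_l i_lz^l\in\mathbb F_b[z]$. For $1\le e\le d$, expand $f_i(z)=\sum_lc_l(z-e+1)^l$ with $c_l\in\{0,\dots,b-1\}$, and put $x_i^{(e)}=\sum_lc_lb^{-l-1}$.

An *elementary box* is a product of $b$-adic intervals. If their levels are $j_1,\dots,j_d$, then $x_i$ lies in the box exactly when $f_i$ lies in a certain residue class modulo $\prod_e(z-e+1)^{j_e}$. Hence the points indexed by an *aligned range* $[tb^l,(t+1)b^l)$ form a $(0,l,d)$-net: each elementary box of volume $b^{-l}$ contains exactly one of them. So for every interval $\mathcal N$ of indices and every elementary box $\Gamma$,
$$\big|\#\{i\in\mathcal N:x_i\in\Gamma\}-|\mathcal N||\Gamma|\big|\le2. \tag{10}$$

We also use the standard *net bound* [N, Chapter 4]. For a $(0,l,d')$-net in base $b$, with $d'\ge1$, the number of points in an axis-parallel box $B$ is $b^l|B|+O((l+1)^{d'-1})$.

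For $j\ge1$ put $k_j=\lfloor j/d\rfloor$, and let $w_j$ be the largest integer $w\ge0$ with $(b^{2w})!\le j$. Then $w_j\to\infty$ and $b^{2w_j}\le j$. Choose $j_0$ such that $3K_j^3\le k_j-w_j$ for all $j\ge j_0$.

For $j\ge j_0$ define a bijection $\tau_j$ of $[0,1)$ as follows. Let $I$ be a $b$-adic interval of level $k_j-w_j$. The base-$b$ digits in positions $P_j$ are constant on $I$. Read them as an integer $v$, and take the permutation of $b^{2w_j}$ objects whose lexicographic rank is $v\bmod(b^{2w_j})!$. Let $\tau_j$ permute the $b^{2w_j}$ subintervals of $I$ of level $k_j+w_j$ accordingly, by translations.

Put $y_i=x_i$ for $i<b^{j_0}$, and
$$y_i=\big(\tau_j(x_i^{(1)}),x_i^{(2)},\dots,x_i^{(d)}\big)\qquad\text{for }i\in\mathcal B_j:=[b^j,b^{j+1}),\ j\ge j_0.$$

### 6.2. Discrepancy

Split $[b^{j_0},N)$ into $O(\log N)$ aligned ranges, each inside one block $\mathcal B_j$. Consider one such range, of length $b^l$, and a box $[0,t)\times B'$. We have to count the points $x_i$ of this range in $\tau_j^{-1}[0,t)\times B'$.

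The set $\tau_j^{-1}[0,t)$ has measure $t$. It is a disjoint union of at most two general intervals and at most $b^{2w_j}\le j$ intervals that are $b$-adic. By the net bound, the two general intervals produce an error $O((l+1)^{d-1})$.

Let $J$ be a $b$-adic interval of level $l'$. If $l'\le l$, the points with first coordinate in $J$ project to a $(0,l-l',d-1)$-net. So $J\times B'$ produces an error $O((l+1)^{d-2})$. If $l'>l$, the error is at most 1.

Since $l\le j\ll\log N$ and $d\ge2$, each range contributes $O(\log^{d-1}N)$. Hence $E_N(y)=O(\log^dN)$.

### 6.3. Correlations

Let $b^m\le N\le b^{m+1}$ and $k=k_m$. Fix $T$, $r$ and cell positions $c_1,\dots,c_r$ as in Lemma 5.

**Claim.** *Fix an integer $G\ge0$, and keep only the points with $b^{m-G}\le i<N$. Then the average in Lemma 5 equals $\lambda_G^r+o(1)$, where $\lambda_G=(N-b^{m-G})b^{-d(k+T)}$.*

*Proof.* Put $\ell=3K_m^3=o(m)$. The count is monotone in $N$, so by rounding $N$ up and down we may assume that $b^\ell\mid N$. For $m-G\le j\le m$ let $\mathcal N_j=\mathcal B_j\cap[0,N)$. For large $m$,
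$$\ell\le k_j-w_j\le k-T,\qquad k+T\le k_j+w_j.$$

Let $\oplus$ denote digitwise addition modulo $b$, and let $\gamma$ be a uniform integer in $[0,b^\ell)$. The map $i\mapsto i\oplus\gamma$ preserves each $\mathcal N_j$, and $x_{i\oplus\gamma}=x_i\oplus x_\gamma$. Since $\deg f_\gamma<\ell$, adding $x_\gamma$ changes only the first $\ell$ digits of each coordinate. It therefore permutes the tiles by translations. So it suffices to fix a tile $C=C^1\times C'$ and compute the expected count in $C\oplus x_\gamma$, uniformly in $C$.

Let $I_j\supset C^1$ have level $k_j-w_j$, and let $\sigma_j$ be the permutation used by $\tau_j$ on $I_j\oplus x_\gamma^{(1)}$. The first $\ell$ digits of $x_\gamma^{(1)}$ are independent and uniform. By (3), the sets $P_j$ with $m-G\le j\le m$ are disjoint subsets of $[1,\ell]$. Thus the $\sigma_j$ are independent. Since $(b^{2w_j})!\le j=o(b^{|P_j|})$, each $\sigma_j$ takes every value with probability $(1+o(1))/(b^{2w_j})!$.

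Let $c=c^1\times c'$ be a cell of $C$. Call $i\in\mathcal N_j$ a *candidate* for $c$ if $x_i\in I_j\times c'$. This does not depend on $\gamma$. We have $y_{i\oplus\gamma}\in c\oplus x_\gamma$ exactly when $i$ is a candidate and $\sigma_j$, acting on the subintervals of $I_j$, sends the one containing $x_i^{(1)}$ into $c^1$.

Distinct candidates in $\mathcal N_j$, for any cells of $C$, occupy distinct subintervals $J$. Indeed, for large $m$,
$$|J\times C'|=b^{-k_j-w_j-(d-1)(k-T)}\le b^{-m-1},$$
so $J\times C'$ contains at most one $x_i$ with $i<b^{m+1}$.

The target $c^1$ consists of $b^{k_j+w_j-k-T}\to\infty$ subintervals. They form a proportion $p_j=|c^1|/|I_j|\to0$ of all subintervals of $I_j$. Hence $r$ distinct candidates, from blocks $j_1,\dots,j_r$, all reach their targets with probability $(1+o(1))p_{j_1}\cdots p_{j_r}$.

Give a candidate in $\mathcal N_j$ the weight $p_j$. By (10), the total weight of the candidates for one cell is
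$$\sum_jp_j\big(|\mathcal N_j||I_j||c'|+O(1)\big)=\lambda_G+o(1).$$
This is bounded and the largest weight tends to zero, so tuples with a repeated index have total product weight $o(1)$. The Claim follows. ∎

It remains to include the early points. Implied constants may now depend on $r$ and $T$, but not on $G$. Let $Z_j(\Gamma)=\#\{i\in\mathcal B_j:y_i\in\Gamma\}$. Apply the Claim with $m=j$, $N=b^{j+1}$ and $G=0$, for all orders up to $r$. This gives
$$\sum_\Gamma Z_j(\Gamma)^r\ll b^j,$$
where $\Gamma$ runs over the cubes of level $\max(k_j-T,0)$. The finitely many small $j$ are absorbed in the constant.

Refining the partition can only decrease this sum. So for $j\le m$ and a uniformly random tile $C$, of which there are $\asymp b^m$, we have
$$\|Z_j(C)\|_r\ll b^{(j-m)/r}.$$
Let $Z$ count the points in $C$ with $i<N$, and let $Z'$ count those with $i<b^{m-G}$. Minkowski's inequality gives $\|Z\|_r\ll1$ and $\|Z'\|_r\ll b^{-G/r}$. By Hölder's inequality, the tuples omitted in the Claim contribute at most
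$$r\,\mathbb E[Z'Z^{r-1}]\ll b^{-G/r}.$$
Also $\lambda_G=\lambda+O(b^{-G})$. Letting $N\to\infty$ and then $G\to\infty$ verifies the hypothesis of Lemma 5. This proves Theorem 4. ∎

## References

[F] H. Faure, *Discrépance de suites associées à un système de numération (en dimension s)*, Acta Arith. 41 (1982), 337–351.

[HK] R. Hofer and L. Kaltenböck, *Pair correlations of Niederreiter and Halton sequences are not Poissonian*, arXiv:1908.11147.

[HKLSU] A. Hinrichs, L. Kaltenböck, G. Larcher, W. Stockinger and M. Ullrich, *On a multi-dimensional Poissonian pair correlation concept and uniform distribution*, arXiv:1809.05672.

[J] A. Joffe, *On a set of almost deterministic k-independent random variables*, Ann. Probab. 2 (1974), 161–162.

[KR] P. Kurlberg and Z. Rudnick, *The distribution of spacings between quadratic residues*, Duke Math. J. 100 (1999), 211–242.

[LT] C. Lutsko and N. Technau, *Full Poissonian local statistics of slowly growing sequences*, arXiv:2206.07809.

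[N] H. Niederreiter, *Random Number Generation and Quasi-Monte Carlo Methods*, SIAM, 1992.

[Os] V. Ostromoukhov, *Recent progress in improvement of extreme discrepancy and star discrepancy of one-dimensional sequences*, in Monte Carlo and Quasi-Monte Carlo Methods 2008, Springer, 2009, 561–572.

[Ow] A. B. Owen, *Randomly permuted (t,m,s)-nets and (t,s)-sequences*, in Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing, Springer, 1995, 299–317.

[P] H. Porath, *On low-discrepancy sequences and Poissonian pair correlation*, arXiv:2609.21689.

[S] W. M. Schmidt, *Irregularities of distribution VII*, Acta Arith. 21 (1972), 45–50.

[TZZ] B. Tan, Z. Zhang and Q.-L. Zhou, *Poissonian pair correlation and discrepancy rates*, arXiv:2611.06041.
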